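\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{argmin}

\title{No polynomial-time estimator improves on the rate of the penalized Huber estimator under label corruption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $s$-sparse linear regression in $\R^p$ with standard Gaussian design and noise, when a fraction $\eps$ of the $N$ labels is corrupted and the covariates are clean. The $\ell_1$-penalized Huber estimator pays $\eps$ for the corruption when the outliers have random locations, and $\eps\sqrt{\log(1/\eps)}$ when an adversary chooses the locations. Neither rate is minimax. We prove that both are optimal among \emph{all} polynomial-time estimators, under the $k$-partite planted clique conjecture, when $p\gg s^2$ and $N\le s^{2-\gamma}$ for a fixed $\gamma>0$. No logarithmic factor is lost, and $\eps$ may be constant. In particular, when a constant fraction of randomly located labels is corrupted, consistent estimation is possible but cannot be done in polynomial time. The main tool is a reduction that hides a sparse direction of almost constant strength in the data while keeping the design standard Gaussian.
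\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair in $\R^p\times\R$ with $Y=\inr{X,t^*}+\xi$, where $t^*$ has at most $s$ non-zero coordinates. We receive $N$ copies of this pair, in which a fraction $\eps$ of the labels has been tampered with. The usual remedy is the regularized empirical risk minimizer (RERM)
\begin{equation}\label{eq:rerm}
\hat t^{\lambda}\in\argmin_{t\in\R^p}\ \frac1N\sum_{i=1}^N\ell\big(Y_i-\inr{X_i,t}\big)+\lambda\|t\|_1 ,
\end{equation}
where $\ell$ is the Huber loss: $\ell(x)=x^2/2$ for $|x|\le1$ and $\ell(x)=|x|-1/2$ otherwise.

Dalalyan and Thompson \cite{DT} proved that an estimator of this form is minimax up to logarithmic factors. Chinot \cite{Chinot} removed these factors when the set of outliers does not depend on the data. He obtained the rate $\sqrt{s\log(p)/N}+\eps$ and argued that it is minimax. Diakonikolas, Gao, Kane, Pensia and Xie \cite{DGKPX} have since shown that, for a Gaussian design, the term $\eps$ is not minimax in that model. When the adversary also chooses which labels to corrupt, the minimax term is $\eps$, but every known efficient estimator carries an extra logarithm \cite{Thompson,MNW}. In both cases the better estimators search over exponentially many directions. The question of optimality therefore becomes:
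\begin{center}
\emph{Can a polynomial-time estimator achieve a better rate than RERM?}
\end{center}

\subsection{Setting}

\begin{Assumption}\label{ass:data}
The covariates $X_1,\dots,X_N$ are i.i.d.\ $\cN(0,I_p)$ and are observed exactly. The clean labels are $\inr{X_i,t^*}+\xi_i$, where $\|t^*\|_0\le s$ and the $\xi_i$ are i.i.d.\ $\cN(0,1)$, independent of the covariates.
\end{Assumption}

We consider two ways of corrupting the labels.
\begin{description}
\item[Model R (random locations).] Each index enters the set $\cO$ of outliers with probability $\eps$, independently of everything else. For $i\in\cO$, the label is drawn from an arbitrary law $Q_{X_i}$. Thus the pairs are i.i.d., and $Y$ given $X$ has law $(1-\eps)\cN(\inr{X,t^*},1)+\eps Q_X$.
\item[Model C (chosen locations).] An adversary sees $t^*$ and the clean sample, and changes at most $\eps N$ labels.
\end{description}
Model R is the model of \cite{DGKPX}. Conditionally on $\cO$ it satisfies the assumptions of \cite{Chinot}, so lower bounds transfer to that setting. Model C is the model of \cite{DT,Thompson,MNW}. We write
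\[
\Delta=\sqrt{\frac{s\log p}{N}},\qquad
\rho(\eps)=\begin{cases}\eps&\text{in Model R},\\ \eps\sqrt{\log(1/\eps)}&\text{in Model C}.\end{cases}
\]

Our computational assumption concerns the following testing problem, denoted $\mathrm{PC}(k,b)$. A set of $kb$ vertices is split into $k$ known parts of size $b$. Under $H_0$, each edge is present independently with probability $1/2$. Under $H_1$, in addition, one vertex is picked uniformly in each part and these $k$ vertices are joined into a clique.

\begin{Assumption}[$k$-partite planted clique conjecture \cite{BB19,BB20}]\label{ass:pc}
Along any sequence with $k\to\infty$, $k/b\to0$ and $b\le k^{O(1)}$, no polynomial-time test for $\mathrm{PC}(k,b)$ has a sum of type I and type II errors that stays bounded away from $1$.
\end{Assumption}

The condition $k/b\to0$ says that the clique is small compared with the square root of the number of vertices. As is usual for such reductions, algorithms may be randomized and may depend on the sequence of parameters. They use real arithmetic, and can sample and evaluate Gaussian laws at unit cost. An estimator may know $s$ and $\eps$, and its output need not be sparse.

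\subsection{Our contributions}

We answer two questions.
\begin{enumerate}
\item \emph{In Model R, can an efficient estimator use the clean covariates to reach an error $o(\eps)$?}
\item \emph{In Model C, can an efficient estimator remove the logarithm, or even reduce it?}
\end{enumerate}
\begin{center}
\fbox{\parbox{0.92\textwidth}{Under the $k$-partite planted clique conjecture, the answer to both questions is no when $p\gg s^2$ and $N\le s^{2-\gamma}$. The best rate attainable in polynomial time is $\Delta+\rho(\eps)$, which is the rate of RERM.}}
\end{center}
When the corruption dominates, that is when $\Delta/\eps\to0$, the picture is as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & without time constraint & in polynomial time\\ \hline
Model R & $O\big(\eps/\sqrt{\log(\eps/\Delta)}\big)$ & $\Theta(\eps)$\\
Model C & $O(\eps)$ & $\Theta\big(\eps\sqrt{\log(1/\eps)}\big)$
\end{tabular}
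\end{center}
The new statements are the lower bounds in the last column (Theorem~\ref{thm:main}). They follow from a general reduction (Theorem~\ref{thm:red}), which has to overcome two obstacles.

First, a clique is naturally turned into a signal that is \emph{added} to the covariates along a hidden direction $v$. This inflates the variance along $v$, which is not allowed when only labels may be corrupted. We cancel the inflation exactly. To do so, we use the adjacency matrix as a noisy projector onto $v$ and subtract part of the $v$-component from fresh Gaussian vectors.

Second, the standard way of making the entries of an adjacency matrix Gaussian loses a factor $\sqrt{\log s}$ in the signal. This loss is as large as the whole gap we want to establish. We match only finitely many moments, which costs a constant factor, and show that the remaining discrepancy disappears after the matrix products.

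\subsection{Related Literature}

In Model C, the contamination term of convex estimators was bounded by $\eps\log N$ in \cite{DT}, by $\eps\sqrt{\log(N)\log(1/\eps)}$ in \cite{SF}, and by $\eps\log(1/\eps)$, for sub-Gaussian noise, in \cite{Thompson,MNW}. The term $\eps\sqrt{\log(1/\eps)}$ appears for Huber regression without sparsity in \cite{PJL}. Regression depth attains the term $\eps$ \cite{Gao}, but is not known to be computable efficiently.

The closest work is \cite{DGKPX}. It finds the minimax rate in Model R without sparsity, and proves that statistical query algorithms and low-degree polynomials cannot efficiently reach $o(\eps)$. A statistical query barrier at $\eps\sqrt{\log(1/\eps)}$ was proved for Gaussian mean estimation in \cite{DKS}. These results are unconditional and allow larger sample sizes than ours, but each concerns a restricted class of algorithms. Our one-dimensional constructions in Section~\ref{sec:high} follow their idea of matching moments.

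Reductions from planted clique to statistical problems go back to Berthet and Rigollet \cite{BR}. Brennan and Bresler \cite{BB19,BB20} introduced the partite conjectures and applied them to robust sparse mean estimation and robust sparse regression; see also \cite{LBP}. Their hard regression instances corrupt the covariates. They obtain a negative spike by inverting a Wishart matrix, which makes the spike polynomially small. We borrow from \cite{MW,BBH,BB20} the ideas of making entries Gaussian by rejection, of cloning a planted matrix, and of multiplying it by a contraction before whitening the noise. To our knowledge, the variance cancellation is new, and no earlier reduction gives the optimal polynomial-time rate in either of our two models.

\medskip
Section~\ref{sec:red} states the general reduction and Section~\ref{sec:high} applies it to corrupted labels. The main theorems are proved in Appendix~\ref{app:main} and the upper bounds in Appendix~\ref{app:upper}.

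\paragraph{Notations.} The standard Gaussian density and distribution function are $\phi$ and $\Phi$, and $\xi$ is a standard Gaussian variable. The standard bivariate Gaussian law with correlation $\omega$ is $\cG_\omega$. The operator norm is $\|\cdot\|$, and $\one_S$ is the indicator vector of a set $S$. Unless stated otherwise, $c$ and $C$ are positive absolute constants whose values may vary. Throughout, $\eps\le\eps_0$ for a sufficiently small absolute constant $\eps_0$.

\section{A general reduction}\label{sec:red}

\subsection{Admissible pairs}

The reduction embeds a one-dimensional problem into $\R^d$, along an unknown sparse direction.

\begin{Definition}
A pair $(Z,Y)$ of real random variables is \textbf{admissible} if, almost surely,
\[
\E[Z\mid Y]=0\qquad\text{and}\qquad\E[\exp(Z^2/8)\mid Y]\le10,
\]
and if the law of $Y$ and the conditional law of $Z$ given $Y$ can be sampled in polynomial time. For $\theta\in(0,1)$ and a unit vector $v\in\R^d$, let $P_{\theta,v}$ be the law of $(X,Y)$, where
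\begin{equation}\label{eq:embed}
X=\sqrt\theta\,Zv+\Gamma,\qquad\Gamma\sim\cN(0,I_d-\theta vv^T)\ \text{ independent of }(Z,Y).
\end{equation}
Let $P_0$ be the law of $(X,Y)$ when $X\sim\cN(0,I_d)$ is independent of $Y$.
\end{Definition}

If $Z\sim\cN(0,1)$, then $X\sim\cN(0,I_d)$ under $P_{\theta,v}$ as well. The direction $v$ then affects only the conditional law of the label.

\subsection{Main result}

\begin{Theorem}\label{thm:red}
For every $\gamma\in(0,1)$ there is $c_\gamma>0$ with the following property. Let $s\le b\le s^2$, $d=sb$ and $N\le s^{2-\gamma}$, and let $(Z,Y)$ be admissible. There are a known number $\theta\in[c_\gamma s/b,\,1/2]$ and a polynomial-time randomized algorithm that maps an instance of $\mathrm{PC}(2s,b)$ to $N$ points of $\R^d\times\R$, such that:
\begin{enumerate}
\item Under $H_0$, the output is within total variation distance $o(1)$ of $P_0^{\otimes N}$.
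\item Under $H_1$, conditionally on the clique, the output is within total variation distance $o(1)$ of $P_{\theta,v}^{\otimes N}$. Here $v=\one_S/\sqrt s$, and $S$ is the set of clique vertices in the first $s$ parts.
\end{enumerate}
The terms $o(1)$ tend to zero as $s\to\infty$, at a speed depending only on $\gamma$.
\end{Theorem}

Theorem~\ref{thm:red} is unconditional. Assumption~\ref{ass:pc} lets $s/b$ tend to zero arbitrarily slowly, so the theorem yields hard problems whose signal strength $\theta$ vanishes arbitrarily slowly.

\begin{Remark}
The choice $Z=0$ gives samples from $\cN(0,I_d-\theta vv^T)$. Under Assumption~\ref{ass:pc}, negatively spiked sparse PCA is therefore hard with $s^{2-\gamma}$ samples, for spikes that vanish arbitrarily slowly.
\end{Remark}

\paragraph{How to apply Theorem~\ref{thm:red} to corrupted labels.}
\begin{enumerate}
\item Start from the clean one-dimensional regression $(Z,Y)\sim\cG_\omega$.
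\item Corrupt $Y$, within the allowed budget, so that $\E[Z\mid Y]=0$. Take $\omega$ as large as possible.
\item Check the exponential moment. The embedding \eqref{eq:embed} then gives a hard instance with $\|t^*\|_2\ge\sqrt\theta\,\omega$.
\end{enumerate}

\section{High dimensional regression with corrupted labels}\label{sec:high}

\subsection{Upper bounds and main result}

We first record what can be achieved. The two propositions below are variants of known results, from \cite{Chinot,PJL} and from \cite{Gao,DGKPX} respectively. We prove them so that all rates refer to the same models.

\begin{Proposition}\label{prop:rerm}
Grant Assumption~\ref{ass:data}, and suppose that $r=\Delta+\rho(\eps)\le c$. In either model, the estimator \eqref{eq:rerm} with $\lambda=Cr/\sqrt s$, for a suitable $C$, satisfies $\|\hat t^\lambda-t^*\|_2\le C'r$ with probability at least $0.9$, where $C'$ is absolute.
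\end{Proposition}

\begin{Proposition}\label{prop:depth}
Grant Assumption~\ref{ass:data}, and suppose that $\Delta\le\eps/10$. There is an estimator whose error, with probability at least $0.9$, is at most $C\eps/\sqrt{\log(\eps/\Delta)}$ in Model R. There is one whose error is at most $C\eps$, with the same probability, in Model C.
\end{Proposition}

The main result shows that the improvement in Proposition~\ref{prop:depth} cannot be obtained efficiently.

\begin{Theorem}\label{thm:main}
Grant Assumptions~\ref{ass:data} and~\ref{ass:pc}, and fix $\gamma\in(0,1)$. Let $s\to\infty$, and let $p$, $N$ and $\eps\le\eps_0$ depend on $s$ in such a way that
\[
s^2/p\to0,\qquad p\le s^{O(1)},\qquad N\le s^{2-\gamma},\qquad\eps N\to\infty .
\]
In either model, for every polynomial-time estimator $\hat t$ there is a constant $a>0$ such that, for all large $s$,
\[
\sup\ \Prob\big(\|\hat t-t^*\|_2\ge a\,\rho(\eps)\big)\ge\frac13 .
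\]
The supremum is over all $s$-sparse vectors $t^*$ and all corruptions allowed by the model.
\end{Theorem}

Even without corruption, every estimator has an error of order at least $\sqrt{s\log(p/s)/N}$ with probability at least $1/3$, by the usual Fano argument \cite{RWY}. This is of order $\Delta$, because $p\ge s^2$. Combining it with Theorem~\ref{thm:main} and Proposition~\ref{prop:rerm} gives the following.

\begin{Corollary}
Under the conditions of Theorem~\ref{thm:main}, and if $\Delta\le c$, the optimal rate among polynomial-time estimators is $\Delta+\rho(\eps)$. It is attained by RERM.
\end{Corollary}

For example, take $p=s^3$, $N=s^{3/2}$ and a fixed $\eps$ in Model R. Some estimator has error $O(1/\sqrt{\log N})$, yet no polynomial-time estimator is uniformly consistent. If instead $\eps=N^{-1/10}$ in Model C, the minimax error is $O(\eps)$, while polynomial time requires an error of order $\eps\sqrt{\log N}$.

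It remains to construct the admissible pairs.

\subsection{Application to random locations}

\begin{Lemma}\label{lem:R}
Let $\omega=\eps/(4-2\eps)$. There is an admissible pair with law $(1-\eps/2)\cG_\omega+(\eps/2)\mathcal Q$, where $Z\sim\cN(0,1)$ under $\mathcal Q$.
\end{Lemma}

\begin{proof}
Put $e=\eps/4$, so that $\omega=e/(1-2e)\in[e,2e]$. Let $Z$, $\xi$ and $R$ be independent, where $Z\sim\cN(0,1)$ and $R$ has density $re^{-r^2/2}$ on $(0,\infty)$. Using an independent random choice, set
\[
Y=\begin{cases}
\omega Z+\sqrt{1-\omega^2}\,\xi&\text{with probability }1-2e,\\
-\sign(Z)\,R&\text{with probability }e,\\
2\xi&\text{with probability }e .
\end{cases}
\]
Given $Y=y$, the law of $Z$ is a mixture of $\cN(\omega y,1-\omega^2)$, the law of $-\sign(y)|\xi|$, and $\cN(0,1)$. The three weights are proportional to
\[
(1-2e)\phi(y),\qquad\tfrac e2|y|e^{-y^2/2},\qquad\tfrac e2\phi(y/2).
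\]
This mixture is easy to sample. Since $\E|\xi|=\sqrt{2/\pi}$, its mean is proportional to $(1-2e)\omega y\phi(y)-ey\phi(y)=0$.

The last two components contribute at most $2$ in total to $\E[\exp(Z^2/8)\mid Y=y]$. For the first one, the inequality $Z^2\le2\omega^2y^2+2\xi^2$ bounds the exponential moment by $\sqrt2\exp(\omega^2y^2/4)$. This is at most $2$ when $\omega|y|\le1$. When $\omega|y|>1$ we have $1/e\le2|y|$, so the weight of the first component is at most
\[
\frac{2\phi(y)}{e\,\phi(y/2)}\le4|y|\exp(-3y^2/8).
\]
Its contribution is then at most $4\sqrt2\,|y|\exp(-y^2/8)\le7$.
\end{proof}

\subsection{Application to chosen locations}

Here the adversary can spend its budget on the largest values of $|Z|$, where a label has more leverage.

\begin{Lemma}\label{lem:C}
Let $T=\sqrt{\log(1/\eps)}$ and $\omega=\eps T/8$. There is an admissible pair with standard Gaussian marginals whose law is within total variation distance $\eps/4$ of $\cG_\omega$.
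\end{Lemma}

\begin{proof}
Define two odd functions by
\[
f(y)=y\one\{|y|\le T\},\qquad g(z)=\omega z\one\{|z|\le T\}-\kappa\sign(z)\one\{|z|>T\},
\]
where $\kappa>0$ is chosen so that $\E[\xi g(\xi)]=0$. Then $\kappa\,\E[|\xi|\one\{|\xi|>T\}]\le\omega$, which gives
\[
\kappa\le\frac{\omega}{2\phi(T)}\le\frac{2\omega}{\sqrt\eps},\qquad\kappa\,\Prob(|\xi|>T)\le\frac\omega T .
\]
Hence $|g(z)f(y)|\le T\max(\omega T,\kappa)\le1$ for $\eps\le\eps_0$. Let $(Z,Y)$ have density
\[
\phi(z)\phi(y)\big(1+g(z)f(y)\big).
\]
Both marginals are standard Gaussian, and $\E[Z\mid Y]=f(Y)\E[\xi g(\xi)]=0$. To sample $Z$ given $Y=y$, draw $\xi$, and return $\xi$ with probability $(1+g(\xi)f(y))/2$ and $-\xi$ otherwise. In particular $\E[\exp(Z^2/8)\mid Y]\le2$, so the pair is admissible.

Let $\xi'$ be an independent copy of $\xi$. Since $\E[|\xi|\one\{|\xi|>T\}]\le1/T$,
\[
\E|g(\xi)f(\xi')-\omega\xi\xi'|\le\E|g(\xi)-\omega\xi|+\omega\,\E|f(\xi')-\xi'|\le\frac{3\omega}T .
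\]
By Mehler's formula, the density of $\cG_\omega$ with respect to $\cG_0$ is $\sum_{j\ge0}\omega^jh_j(z)h_j(y)$, where the $h_j$ are the orthonormal Hermite polynomials. It differs from $1+\omega zy$ by $\omega^2/\sqrt{1-\omega^2}\le2\omega^2$ in $L_2(\cG_0)$. The total variation distance is thus at most $3\omega/(2T)+\omega^2=3\eps/16+\omega^2\le\eps/4$.
\end{proof}

\section{Conclusion and perspectives}

RERM is not minimax when the labels are corrupted. Under the $k$-partite planted clique conjecture, however, no efficient method has a better rate in the sparse regime we consider, whether or not the adversary chooses the locations of the outliers.

The result has three limits. It is conditional, and our proof needs the partite form of the conjecture. The constant $a$ in Theorem~\ref{thm:main} depends on the estimator, so we identify the rate and not the best constant. Finally, the reduction requires $N\le s^{2-\gamma}$. It says nothing about larger samples or about regression without sparsity, for which we refer to the statistical query bounds of \cite{DGKPX}.

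\appendix

\section{Proofs of the main theorems}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:red}}

Let $A\in\{\pm1\}^{d\times d}$ be the signed adjacency matrix between the first $s$ parts (rows) and the last $s$ parts (columns). Under $H_1$ we condition on the clique, and call $S$ and $J$ its row and column sets. The set $J$ has exactly one element in each column part. The entries of $A$ equal $1$ on $S\times J$, and are independent and uniform elsewhere. Under $H_0$ the same description holds with $S=J=\emptyset$. In both cases put
\[
v=\one_S/\sqrt s,\qquad w=\one_J/\sqrt s,\qquad q=\lceil9/\gamma\rceil,\qquad\eta=s^{-\gamma/3}.
\]
The symbol $\Xi$, with any decoration, denotes a fresh $d\times N$ matrix of independent standard Gaussian variables.

\paragraph{Two Gaussian copies of the graph.}

\begin{Lemma}\label{lem:psi}
There are $u\in(0,1)$ and $\psi:\R\to[-1/3,1/3]$, depending only on $q$, such that $\phi\,(1+\psi)$ is a probability density with the same first $q$ moments as $\cN(u,1)$.
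\end{Lemma}

\begin{proof}
The map $P\mapsto\big(\int_{-1}^1x^jP(x)\phi(x)\,dx\big)_{0\le j\le q}$ is a linear bijection from the polynomials of degree at most $q$ onto $\R^{q+1}$, because its matrix is a positive definite Gram matrix. Let $P_u$ be the preimage of $\big(\E(\xi+u)^j-\E\xi^j\big)_{0\le j\le q}$. Then $P_u\to0$ as $u\to0$. Take $\psi=P_u\one_{[-1,1]}$ with $u$ small enough.
\end{proof}

Independently for each entry $A_{ij}$, draw a pair $(m_1,m_2)$ with density
\[
\phi(m_1)\phi(m_2)\Big[1+A_{ij}\big\{(1+\psi(m_1))(1+\psi(m_2))-1\big\}\Big].
\]
The bracket lies in $[0,2]$ and has Gaussian mean $1$. So this is a density, and rejection sampling with $s$ trials per entry fails somewhere with probability at most $d^22^{-s}=o(1)$.

If $A_{ij}$ is uniform, then $m_1$ and $m_2$ are independent standard Gaussians. If $A_{ij}=1$, they are independent with density $\phi\,(1+\psi)$. We obtain two independent matrices $M_1$ and $M_2$. Each has independent entries, with density $\phi\,(1+\psi)$ on $S\times J$ and $\phi$ elsewhere.

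\paragraph{Noisy products.}
Call a matrix $Q\in\R^{d\times N}$ \emph{good} if $\|Q\|\le1$ and every row of $Q$ has Euclidean norm at most $\eta$. For a good $Q$, define
\[
\Pi(M,Q)=\frac1{\sqrt2}\Big(MQ+\Xi\,(2I_N-Q^TQ)^{1/2}\Big),
\]
and set $\Pi(M,Q)=0$ otherwise. A Cholesky factor may replace the square root, so $\Pi$ can be sampled in polynomial time.

\begin{Lemma}\label{lem:prod}
Let $Q$ be deterministic and good. The law of $\Pi(M_2,Q)$ is within total variation distance $C_q/s$ of the law of $(us/\sqrt2)\,vw^TQ+\Xi$, where $C_q$ depends only on $q$. The same holds for $\Pi(M_1^T,Q)$ with $v$ and $w$ exchanged.
\end{Lemma}

\begin{proof}
Write $M=M_2$. Suppose first that the entries of $M$ on $S\times J$ have law $\cN(u,1)$. Then $MQ$ has mean $u\one_S\one_J^TQ=us\,vw^TQ$, and its rows are independent Gaussian vectors with covariance $Q^TQ$. The two laws therefore coincide.

It remains to bound the effect of replacing these entries, one at a time, by $\cN(u,1)$ variables. Since $\|Q\|\le1$, the matrix $\sqrt2\,\Pi(M,Q)$ has the same law as
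\[
MQ+\Xi'(I_N-Q^TQ)^{1/2}+\Xi''.
\]
Fix a Borel set $B$ and let $F(z)=\Prob(z+\Xi''\in B)$. The $m$-th derivative of $F$ at $z$, in a direction $E$ of Frobenius norm one, equals
\[
\sqrt{m!}\ \E\big[\one_B(z+\Xi'')\,h_m(\inr{E,\Xi''})\big].
\]
It is thus at most $\sqrt{m!}$ in absolute value.

The entry $M_{ij}$ enters $MQ$ multiplied by the matrix whose $i$-th row is the $j$-th row of $Q$ and whose other rows vanish. That matrix has Frobenius norm at most $\eta$. Condition on $\Xi'$ and on all other entries, and expand $F$ to order $q$ in $M_{ij}$ around zero. By Lemma~\ref{lem:psi}, the Taylor polynomial has the same expectation before and after the replacement. The two remainders contribute at most $C_q\eta^{q+1}$. Summing over the at most $s^2$ entries gives $C_qs^2\eta^{q+1}\le C_q/s$, uniformly in $B$.
\end{proof}

\paragraph{The algorithm.}
Let $\alpha\in(0,1/4]$ be an absolute constant, fixed below, and define
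\[
\mu=\frac{us}{3\sqrt{2d}},\qquad\beta^2=2\alpha-\alpha^2(1+\mu^2),\qquad\theta=\frac{\mu^2\beta^2}2 .
\]
We have $\mu^2=u^2s/(18b)\le1$ and $\alpha\le\beta^2\le2\alpha$. Hence $\theta\in[c_\gamma s/b,1/2]$ with $c_\gamma=\alpha u^2/36$.

\begin{enumerate}
\item Draw independent copies $Y_1,\dots,Y_N$ of $Y$. Assign each $i\le N$ to one of the $s$ column parts, with at most $\lceil N/s\rceil$ indices per part. For every vertex $j$ in the part assigned to $i$, draw $Z_{ji}$ independently from the law of $Z$ given $Y=Y_i$. Let $H\in\R^{d\times N}$ have entries $H_{ji}=\sqrt s\,Z_{ji}$ at these positions, and zeros elsewhere.
\item Draw a standard Gaussian matrix $G\in\R^{d\times N}$. Put $Q_1=G/(3\sqrt d)$ and $V=\Pi(M_1^T,Q_1)$.
\item Put $Q_2=(\beta H-\alpha V)/(3\sqrt d)$ and $W=\Pi(M_2,Q_2)$.
\item Let $X_i$ be the $i$-th column of $(G+W)/\sqrt2$, and output $(X_i,Y_i)_{i\le N}$.
\end{enumerate}

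\paragraph{Stochastic argument.}
We compare this algorithm with an ideal one, in which steps 2 and 3 return
\begin{equation}\label{eq:ideal}
V=\mu\,wv^TG+\Xi_1,\qquad W=\mu\,vw^T(\beta H-\alpha V)+\Xi_2 .
\end{equation}
The matrix $M_1$ is independent of $(Y_i)_i$, $H$ and $G$. The matrix $M_2$ is independent of these and of $V$. We may therefore apply Lemma~\ref{lem:prod} conditionally, first to step 2 and then to step 3. The total variation distance between the two outputs is at most
\[
2C_q/s+\Prob(Q_1\text{ is not good})+\Prob(Q_2\text{ is not good}),
\]
where the probabilities refer to the ideal algorithm. We show that they tend to zero.

We use the following standard bounds \cite[Theorem 4.4.5 and Corollary 7.3.3]{Vershynin}. An $m\times n$ matrix with independent centered entries of sub-Gaussian norm at most $K$ has operator norm at most $CK(\sqrt m+\sqrt n+x)$ with probability at least $1-2e^{-x^2}$. For standard Gaussian entries, the bound $\sqrt m+\sqrt n+x$ holds with probability at least $1-2e^{-cx^2}$.

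Since $N\le d$, with probability $1-o(1)$ we have $\|G\|\le3\sqrt d$ and $\|\Xi_1\|\le3\sqrt d$. Then $\|Q_1\|\le1$ and $\|V\|\le6\sqrt d$.

After reordering its columns, $H/\sqrt s$ is block diagonal. It has at most $s$ blocks, each with $b$ rows and at most $\lceil N/s\rceil\le b$ columns. Given the labels, admissibility says that the entries of these blocks are centered, with sub-Gaussian norm bounded by an absolute constant. They are also independent. Taking $x=\sqrt b$ gives
\[
\|H\|\le C_0\sqrt{sb}=C_0\sqrt d
\]
with probability at least $1-2se^{-b}$, where $C_0$ is absolute. Fix $\alpha$ so that $C_0\sqrt{2\alpha}+6\alpha\le3$. Then $\|Q_2\|\le1$ on these events.

Finally, there are at most $3s^5$ variables among the $Z_{ji}$ and the entries of $G$ and $V$, and they are uniformly sub-Gaussian. With probability $1-o(1)$, all of them are at most $\log s$ in absolute value. The rows of $G$ and $V$ then have norm at most $\sqrt N\log s$, and the rows of $H$ have norm at most $\sqrt{N+s}\,\log s$. Since $N+s\le2s^{2-\gamma}$ and $d\ge s^2$, the rows of $Q_1$ and $Q_2$ have norm at most $s^{-\gamma/2}\log s$. This is at most $\eta$ for large $s$.

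\paragraph{Law of the ideal output.}
Under $H_0$ we have $v=w=0$, so $(G+W)/\sqrt2$ is a standard Gaussian matrix independent of the labels. The output has law $P_0^{\otimes N}$.

Under $H_1$, the part assigned to $i$ contains exactly one vertex $j(i)$ of $J$. The $i$-th entry of $w^TH$ is therefore $Z_i:=Z_{j(i)i}$, and the pairs $(Z_i,Y_i)$ are i.i.d.\ copies of $(Z,Y)$. Let $g_i$, $\zeta_i$ and $\zeta_i'$ be the $i$-th columns of $G$, $\Xi_1$ and $\Xi_2$. By \eqref{eq:ideal},
\[
\sqrt2\,X_i=\mu\beta Z_i\,v+\Big[g_i+\zeta_i'-\alpha\mu^2\inr{v,g_i}v-\alpha\mu\inr{w,\zeta_i}v\Big].
\]
The brackets are independent centered Gaussian vectors, and they are independent of the pairs $(Z_i,Y_i)$. The projection of a bracket on $v^\perp$ has covariance $2I$ on that subspace, and is independent of its component along $v$. That component has variance
\[
(1-\alpha\mu^2)^2+1+\alpha^2\mu^2=2-\mu^2\beta^2=2(1-\theta).
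\]
Since $\mu\beta/\sqrt2=\sqrt\theta$, this is exactly \eqref{eq:embed}. The output has law $P_{\theta,v}^{\otimes N}$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the conclusion fails for a polynomial-time estimator $\hat t$. Along a subsequence of values of $s$, there are then numbers $a_s\to0$ such that
\begin{equation}\label{eq:good}
\Prob\big(\|\hat t-t^*\|_2\ge a_s\rho(\eps)\big)<\frac13
\end{equation}
for every instance of the model. Put
\[
b=s\big\lfloor\min(1/a_s,\ \log s,\ p/s^2)\big\rfloor .
\]
For large $s$ we have $s\le b\le s^2$, $d=sb\le p$ and $s/b\ge a_s$. Moreover $s/b\to0$, so Assumption~\ref{ass:pc} applies to $\mathrm{PC}(2s,b)$.

Apply Theorem~\ref{thm:red} to the pair from Lemma~\ref{lem:R} in Model R, or from Lemma~\ref{lem:C} in Model C. In both cases $\omega\ge\rho(\eps)/8$. Let $\delta=\sqrt\theta\,\omega$, and note that $\delta^2\le\eps/4$. Divide all labels by $\sqrt{1-\delta^2}$. Append $p-d$ independent standard Gaussian coordinates to each covariate, and as many zeros to $v$.

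\paragraph{The output is an instance of the model.}
Because $Z\sim\cN(0,1)$, the covariates have law $\cN(0,I_p)$ under both $P_0$ and $P_{\theta,v}$.

If $(Z,Y)\sim\cG_\omega$ in \eqref{eq:embed}, then $(X,Y)$ is jointly Gaussian with $\E[XY]=\delta v$. Given $X$, the label then has law $\cN(\delta\inr{v,X},1-\delta^2)$. After rescaling, this is the clean model with the $s$-sparse vector
\[
t_1=\frac{\delta v}{\sqrt{1-\delta^2}},\qquad\|t_1\|_2\ge\delta .
\]
We also use the fact that the density of $\cN(0,1/(1-\delta^2))$ is at least $(1-\delta^2)\phi$ everywhere.

\emph{Model R.} By Lemma~\ref{lem:R}, under $P_{\theta,v}$ the rescaled pair is a mixture of the clean model, with weight $1-\eps/2$, and of another law whose covariate is also $\cN(0,I_p)$. It is therefore an instance of Model R with $t^*=t_1$. Under $P_0$, the rescaled label is independent of $X$ and has density at least $(1-\eps/2)(1-\delta^2)\phi\ge(1-\eps)\phi$. This is an instance of Model R with $t^*=0$.

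\emph{Model C.} By Lemma~\ref{lem:C} and data processing, the rescaled version of $P_{\theta,v}$ is within total variation distance $\eps/4$ of the clean model with $t^*=t_1$. The rescaled version of $P_0$ is within $\delta^2\le\eps/4$ of the clean model with $t^*=0$. In each case the two laws have the same covariate marginal. A maximal coupling of the conditional laws of the label, given the covariate, thus leaves the covariate unchanged and changes the label with probability at most $\eps/4$.

Let the adversary apply this coupling independently to each observation, and do nothing if more than $\eps N$ labels would change. Since $\eps N\to\infty$, this last event has probability $o(1)$ by Chebyshev's inequality. The rescaled samples are therefore within total variation distance $o(1)$ of instances of Model C.

\paragraph{The test.}
Run $\hat t$ on the rescaled output, and decide $H_1$ if $\|\hat t\|_2>\delta/2$. For large $s$,
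\[
\frac\delta2\ge\frac{\sqrt{c_\gamma a_s}}{16}\,\rho(\eps)\ge a_s\rho(\eps).
\]
The parameter is $0$ under $H_0$ and has norm at least $\delta$ under $H_1$. By \eqref{eq:good}, each of the two error probabilities is at most $1/3+o(1)$. The test runs in polynomial time, which contradicts Assumption~\ref{ass:pc}.\qed

\section{Proofs of the upper bounds}\label{app:upper}

\subsection{Proof of Proposition~\ref{prop:rerm}}

For $R\le1$, let $\mathcal T=\{h:\|h\|_2\le R,\ \|h\|_1\le4\sqrt sR\}$.

\paragraph{Stochastic argument.}
Let $\varphi_1,\dots,\varphi_N$ be i.i.d.\ random $1$-Lipschitz functions that vanish at $0$ and are independent of the covariates. Symmetrization and contraction \cite{LT}, together with $\E\|\cN(0,I_p)\|_\infty\le\sqrt{2\log(2p)}$, give
\[
\E\sup_{h\in\mathcal T}\Big|\frac1N\sum_{i=1}^N\big(\varphi_i(\inr{X_i,h})-\E\varphi_i(\inr{X_i,h})\big)\Big|\le CR\Delta .
\]
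We apply this bound to the following functions.
\begin{itemize}
\item The clean excess loss $\varphi_i(x)=\ell(\xi_i-x)-\ell(\xi_i)$. Its mean at $h$ is at least $c_0\|h\|_2^2$ for an absolute $c_0>0$. Indeed, $\xi_i-\inr{X_i,h}\sim\cN(0,1+\|h\|_2^2)$, and the derivative of $\E\ell(\sigma\xi)$ with respect to $\sigma^2$ is $\Prob(|\sigma\xi|\le1)/2$.
\item In Model R, $\varphi_i(x)=\one\{i\in\cO\}|x|$. Its mean is at most $\eps R$.
\item In Model C, $\varphi_i(x)=(|x|-\tau R)_+$ with $\tau=\sqrt{2\log(1/\eps)}$. Its mean is at most $2R\phi(\tau)\le\eps R$. For any set $\cO$ of at most $\eps N$ indices,
\[
\sum_{i\in\cO}|\inr{X_i,h}|\le\eps N\tau R+\sum_{i=1}^N\varphi_i(\inr{X_i,h}).
\]
\end{itemize}
Corrupting label $i$ changes its excess loss at $t^*+h$ by at most $2|\inr{X_i,h}|$. By Markov's inequality, with probability at least $0.9$ the observed empirical excess loss at $t^*+h$ is at least $c_0\|h\|_2^2-C_1rR$ for all $h\in\mathcal T$. The constant $C_1$ is absolute.

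\paragraph{Deterministic argument.}
Take $\lambda=C_1r/\sqrt s$ and $R=4C_1r/c_0$, which is at most $1$ when $r\le c$. By sparsity, $\|t^*+h\|_1-\|t^*\|_1\ge\|h\|_1-2\sqrt sR$ on $\mathcal T$. Consider the penalized excess loss on the boundary of $\mathcal T$.
\begin{itemize}
\item If $\|h\|_1=4\sqrt sR$, it is at least $2C_1rR-C_1rR>0$.
\item If $\|h\|_2=R$, it is at least $c_0R^2-3C_1rR>0$.
\end{itemize}
It is convex and vanishes at $h=0$, so it is positive outside $\mathcal T$. Hence $\hat t^\lambda-t^*\in\mathcal T$.\qed

\subsection{Proof of Proposition~\ref{prop:depth}}

We use a sparse version of the truncated depth of \cite{DGKPX}. For $\tau\ge1$, let $\pi_\tau=\Prob(\xi>\tau)$. For an $s$-sparse vector $t$ and a $2s$-sparse unit vector $h$, define
\[
D(t,h)=\frac1N\sum_{i=1}^N\sign\big(Y_i-\inr{X_i,t}\big)\,\one\{\inr{X_i,h}>\tau\}.
\]
Let $\hat t$ minimize $\sup_hD(t,h)$ over $s$-sparse vectors $t$.

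The summands are differences of indicators of intersections of two half-spaces with sparse normals. By Sauer's lemma and a union bound over supports, these sets form a class of VC dimension $O(s\log p)$. Apply the VC inequality \cite[Theorem 8.3.23]{Vershynin} to the observed sample in Model R, and to the clean sample in Model C. With probability at least $0.9$, uniformly in $(t,h)$, the statistic $D(t,h)$ is within $\kappa$ of its expectation under the clean model, where
\[
\kappa=C\Delta+2\eps\pi_\tau\quad\text{in Model R},\qquad\kappa=C\Delta+2\eps\quad\text{in Model C}.
\]

The clean expectation vanishes at $t=t^*$, so $\sup_hD(\hat t,h)\le\kappa$. Suppose that $x=\|\hat t-t^*\|_2>0$, and take $h=(t^*-\hat t)/x$. The clean expectation at $(\hat t,h)$ is at least $\pi_\tau(2\Phi(\tau x)-1)$. Therefore
\[
2\Phi(\tau x)-1\le2\kappa/\pi_\tau .
\]
When the right-hand side is at most $1/2$, this gives $x\le C\kappa/(\tau\pi_\tau)$.

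In Model C, take $\tau=1$. In Model R, choose $\tau$ such that $\pi_\tau=\Delta/\eps\le1/10$, so that $\tau\ge c\sqrt{\log(\eps/\Delta)}$. In both cases $\kappa/\pi_\tau\le C\eps\le1/4$, and the two bounds follow.\qed

\end{document}
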